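# Higher topological Hochschild homology of number rings, and Bökstedt periodicity for all spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine higher topological Hochschild homology $\mathrm{THH}^{[n]}$ with integral coefficients for every ring of integers and every $n\ge2$. For $n\geq 3$ the answer is an equivalence of $E_\infty$-algebras, and it extends to complete regular local rings with perfect residue field of positive characteristic. As a consequence we obtain the integral topological André–Quillen homology of $\mathbb Z$. We also compute the homotopy ring of the Loday construction $X\otimes \mathbb F_p$ for every space $X$ and every prime $p$. It depends only on the mod $p$ Betti numbers of $X$.

## 1. Introduction

For an $E_\infty$-ring $R$ and a space $X$, the Loday construction $X\otimes R$ is the colimit of the constant $X$-indexed diagram in $E_\infty$-rings. Spheres give $\mathrm{THH}^{[n]}(R)=S^n\otimes R$. Tori give iterated THH, the target of the trace from iterated algebraic K-theory.

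### What was known

*Spheres.* Bökstedt [Bö] computed THH of $\mathbb F_p$ and $\mathbb Z$, and Lindenstrauss and Madsen [LM] computed it for number rings. Dundas, Lindenstrauss and Richter [DLR1] computed $\mathrm{THH}^{[n]}$ of number rings with coefficients in a residue field. They also computed $\mathrm{THH}^{[n]}(\mathbb F_p)$, a result first obtained by Basterra and Mandell.

Residue field coefficients do not distinguish tame from wild ramification. For this reason [DLR2] began the integral computation, and found the ring $\mathrm{THH}^{[2]}_*(\mathbb Z_{(p)})$; see also Klang [Kl]. To my knowledge the integral groups were not known for any number ring and any $n\ge3$. In the stable range, Barlasov [Ba] recently treated $\mathrm{TAQ}_*(\mathbb Z;\mathbb F_p)$ and left the integral groups open.

*Other spaces.* Veen [Ve] computed $\pi_*(T^n\otimes\mathbb F_p)$ for $n\le p$ when $p\ge5$, and for $n\le2$ when $p=3$. Zha [Zh] recently extended this to all tori at odd primes. These answers agree with the answer for a wedge of spheres having the same homology.

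Prompted by the torus calculations, Lindenstrauss and Richter [LR] asked which $R$ are *stable*, meaning that the spectrum $X\otimes R$ depends only on $\Sigma X$. Not every ring is stable [DT]. The motivating case $R=\mathbb F_p$ was left open.

### What is new

Let $A$ be a commutative ring, $M$ a connective complex of $A$-modules, and $m\ge 0$ an even integer. Put
$$S_m(M)=\bigoplus_{w\ge0}\mathrm{LSym}^w_A(M)[mw].$$
This is the derived symmetric algebra with its weight $w$ part shifted up by $mw$. It is purely algebraic: apply $\mathrm{Sym}^w$ degreewise to a simplicial projective model of $M$.

**Theorem A.** Let $n\ge3$. The following are equivalences of augmented $E_\infty$-algebras.

1. For the ring of integers $\mathcal O$ of any number field,
$$\mathrm{THH}^{[n]}(\mathcal O)\simeq \mathrm{THH}^{[n]}(\mathbb Z)\otimes_{\mathbb Z}S_2\big(\Omega^1_{\mathcal O/\mathbb Z}[n-2]\big).$$
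2. Let $A$ be a complete regular local ring of dimension $d$ with perfect residue field of characteristic $p>0$. Let $\widehat{\mathbb L}$ be its completed algebraic cotangent complex over $\mathbb Z$. After completion at the maximal ideal,
$$\mathrm{THH}^{[n]}(A)^\wedge\simeq \mathrm{THH}^{[n]}(\mathbb Z)^{\otimes_{\mathbb Z} d}\otimes_{\mathbb Z}S_2\big(\widehat{\mathbb L}[n-2]\big).$$
3. For every prime $p$, the $p$-adic chain algebra of $K(\mathbb Z,n)$ factors as
$$\mathbb Z_p[K(\mathbb Z,n)]\simeq \mathrm{THH}^{[n]}(\mathbb Z)\otimes_{\mathbb Z}S_2(\mathbb Z_p[n-2]).$$

The module $\Omega^1_{\mathcal O/\mathbb Z}$ is $\mathcal O$ modulo the different. Thus (1) isolates all the ramification in one algebraic tensor factor. Part (3) determines the other factor, as follows.

Fix $p$. Let $E(m)$ be the dg $\mathbb Z_p$-algebra on generators $a,b$ of degrees $m,m+1$ with $\partial b=pa$. It is exterior on the odd generator and a divided power algebra on the even one. Its homology in positive degrees is:

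- $\mathbb Z/p$ in each degree $j(m+1)-1$, $j\geq1$, if $m$ is odd;
- $\mathbb Z_p/pj$ in each degree $jm$, $j\ge1$, if $m$ is even.

Following Cartan, consider words in the letters $\sigma,\gamma,\varphi$. The *height* of a word is the number of letters $\sigma$ and $\varphi$. The *degree* is defined by
$$\deg\emptyset=0,\quad \deg\sigma\omega=1+\deg\omega,\quad \deg\gamma\omega=p\deg\omega,\quad \deg\varphi\omega=2+p\deg\omega.$$
Let $W_n$ be the set of words of height $n$ that begin with $\sigma^j\gamma$ for some $j\ge1$, end in $\sigma$, and have an even number of $\sigma$'s to the right of each $\gamma$ and each $\varphi$. Let $W_n'\subset W_n$ consist of the words not ending in $\sigma^3$.

**Theorem B.** For $n\ge3$ there is an equivalence of $\mathbb Z_p$-modules
$$\mathrm{THH}^{[n]}(\mathbb Z)^\wedge_p\simeq\bigotimes_{\omega\in W_n'}E(\deg\omega).$$
Each group $\mathrm{TAQ}_i(\mathbb Z)$ is a finite sum of groups of prime order. Its $p$-rank is the number of $\omega\in W'_n$ of degree $n+i$, for any $n>\max(i,2)$.

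For example, $W'_3=\{\sigma\gamma^j\sigma^2: j\ge1\}$. The nonzero groups $\mathrm{THH}^{[3]}_i(\mathbb Z)$ with $0<i\le13$ are $\mathbb Z/2,\ \mathbb Z/3,\ \mathbb Z/2,\ \mathbb Z/10$, in degrees $5,7,9,11$. The easier case $n=2$ is Proposition 3.5.

**Theorem C.** Let $p$ be any prime, let $R=\mathbb F_p$ or $\mathbb Z$, and let $X$ be any connected pointed space. Put $b_n=\dim H_n(X;\mathbb F_p)$. There is an isomorphism of graded rings
$$\pi_*\big(\mathbb F_p\otimes_R(X\otimes R)\big)\cong\bigotimes_{n\ge1}\mathrm{THH}^{[n]}_*(R;\mathbb F_p)^{\otimes b_n}.$$
In particular, $\mathbb F_p$ is stable in the sense of [LR].

The case $X=T^r$, $R=\mathbb F_p$, $p$ odd is Zha's theorem, which we do not use. Taking $X=T^r$ also gives iterated THH of $\mathbb F_2$, and iterated THH of $\mathbb Z$ modulo any prime, in all ranks. Theorem C concerns homotopy rings. It does not assert an $E_\infty$-equivalence, and it does not give the integral groups $\pi_*(X\otimes\mathbb Z)$ for general $X$.

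*Borrowed ideas.* Working relative to $\mathbb S[z]$ comes from [BMS, KN]. The filtration in §5.1 imitates the construction of the Hochschild–Kostant–Rosenberg filtration by Kan extension. Resolving spaces by free groups was used for Loday constructions in [BRY]. Lemma 5.3 is the classical derivation argument for $p$-bases.

## 2. Conventions

We work in $\infty$-categories, and tensor products are derived. We write $\wedge$ for the smash product over $\mathbb S$.

Augmented $E_\infty$-$A$-algebras form a pointed category with coproduct $\otimes_A$. The cofibre of $D\to D'$ is $D'\otimes_DA$, and the suspension is $\mathrm{Bar}\,D=A\otimes_DA$. In particular $\mathrm{Bar}\,\mathrm{THH}^{[n]}(A)=\mathrm{THH}^{[n+1]}(A)$. We write $I(D)$ for the augmentation ideal.

For even $m$, shifting weight $w$ by $mw$ is a symmetric monoidal autoequivalence of graded $A$-modules, as one sees on chain complexes. Hence $S_m$ is a colimit-preserving functor from connective $A$-modules to augmented $E_\infty$-$A$-algebras. It commutes with base change. We use the standard identities
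$$S_0(A[n])=A[K(\mathbb Z,n)]\quad(n\ge1),\qquad \mathrm{LSym}^w(V[1])=(\textstyle\bigwedge^wV)[w]\quad(V\text{ free}).$$

Let $L$ denote the $E_\infty$ cotangent complex, and put $\cot D=A\otimes_DL_{D/A}$. We use the following standard facts ([Bas], [Lu, §§7.3–7.4]).

- The functor $\cot$ preserves colimits, and there is a natural map $I(D)\to\cot D$.
- If $I(D)$ is $n$-connective, $n\geq 1$, this map is an isomorphism on $\pi_i$ for $i<2n$.
- The functor $\cot$ detects equivalences between algebras with $1$-connective augmentation ideals.

A *filtered module* is a diagram $\cdots\to F^1\to F^0$, and these are tensored by Day convolution. The functors $F^0$ and $\mathrm{gr}$ are symmetric monoidal and preserve colimits. They therefore commute with $\cot$ on filtered augmented algebras.

## 3. Proof of Theorem A

We express $\mathrm{THH}^{[3]}$ as the cofibre of a map built from an $E_\infty$-map $N$. We never identify $N$. Instead we show that the cofibre does not depend on it.

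### 3.1. Three lemmas

Let $A$ be a commutative ring, and put
$$\Lambda=S_2(A[1])=A\oplus A[3],\qquad B=S_0(A[3]).$$
Both are cogroup objects in augmented algebras, with comultiplication $\Delta$ induced by the diagonal $A\to A^2$. Multiplication by $c\in A$ induces endomorphisms $[c]_\Lambda$ and $[c]_B$.

Call a map $\Lambda\to B$ of augmented algebras *basic* if it is an isomorphism on $\pi_3$. Call it *additive* if it commutes with $\Delta$ up to homotopy.

**Lemma 3.1.** Every augmented algebra with augmentation ideal $A[3]$ is equivalent to $\Lambda$. If $D$ is connective and $\pi_iD=0$ for $i>6$, then a map $\Lambda\to D$ is determined up to homotopy by its effect on $\pi_3$. In particular $\Delta$ is the only counital comultiplication on $\Lambda$.

*Proof.* Let $G$ be the free $E_\infty$-algebra on $A[3]$. Any algebra as in the first statement is the truncation $\tau_{\le5}G$; compare [DLR1, Prop. 2.1]. So $\Lambda$ is obtained from $G$ by attaching $E_\infty$-cells of dimension at least $7$. The fibres of $\mathrm{Map}(\Lambda,D)\to\mathrm{Map}(G,D)$ are therefore empty or contractible. For the last statement take $D=\Lambda\otimes\Lambda$. ∎

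**Lemma 3.2 (splitting).** Suppose $N:\Lambda\to B$ is basic and additive, with cofibre $C$. For every basic map $N'$ there is an equivalence $\Lambda\otimes C\simeq B$ restricting to $N'$ on $\Lambda$. In particular every basic map has cofibre $C$.

*Proof.* Identify $\tau_{\le3}B$ with $\Lambda$ using $N$. The truncation $q:B\to\Lambda$ then satisfies $qN=\mathrm{id}$. The sets of homotopy classes $[B,B]$ and $[\Lambda,B]$ are groups. Precomposition with $N$ is a homomorphism, because $N$ is additive. So $e=\mathrm{id}-Nq$ satisfies $eN=0$, and $e$ factors through a map $j:C\to B$.

Apply $\pi_*\cot$. We have $\pi_*\cot B=\operatorname{im}N_*\oplus\ker q_*$ and $\pi_*\cot C=\operatorname{coker}N_*$. Since $\cot$ preserves coproducts, $e_*=1-N_*q_*$. Thus $j_*$ is an isomorphism onto $\ker q_*$.

If $N'$ is basic, then $qN'$ is an equivalence. So $(N',j):\Lambda\otimes C\to B$ is an equivalence on $\cot$, and hence an equivalence. ∎

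**Lemma 3.3 (rescaling).** If $N$ is basic and $c\in A$, there is a basic map $N_c$ with
$$[c]_B\circ N\simeq N_c\circ[c]_\Lambda.$$

*Proof.* Filter $\Lambda$ and $B$ by weight, so that $F^w$ is the sum of the pieces of weight at least $w$. We first lift $N$ to a map of filtered algebras.

Filtered modules whose $F^w$ is $3w$-connective for all $w$ include the unit and are closed under tensor products. The coreflection $\tau$ onto them, given by $(\tau F)^w=\tau_{\ge3w}F^w$, is therefore lax symmetric monoidal. The weight $j$ part of $B$ has homotopy in degrees at most $3j$. Hence the map from $FB$ to the constant filtration on $B$ becomes an equivalence after applying $\tau$. The same holds for $\Lambda$, and $\tau F\Lambda=F\Lambda$. This gives the lift
$$\widetilde N:F\Lambda\simeq\tau(\mathrm{const}\,\Lambda)\to\tau(\mathrm{const}\,B)\simeq\tau FB\to FB.$$

Next we specialize the Rees construction of $\widetilde N$ at $c$. Colimit-preserving symmetric monoidal $A$-linear functors from filtered modules to modules correspond to symmetric monoidal functors $(\mathbb N,\le,+)\to\mathrm{Mod}_A$. Let $\mathrm{ev}_c$ correspond to
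$$A\xrightarrow{c}A\xrightarrow{c}A\to\cdots.$$
Then $\mathrm{ev}_1=F^0$. Multiplication by $c^w$ on the $w$-th term defines a symmetric monoidal transformation $\mathrm{ev}_1\to \mathrm{ev}_c$. No coherence issue arises, since these data lie in the ordinary category of free $A$-modules.

On a weight-graded algebra with its weight filtration, both functors return the underlying algebra, and the transformation multiplies weight $w$ by $c^w$. On $S_0(M)$ this map is $S_0(c\cdot\mathrm{id}_M)$. That is clear for finite free $M$, and follows in general by sifted colimits. On $\Lambda$ the map is $[c]_\Lambda$, by Lemma 3.1.

Put $N_c=\mathrm{ev}_c(\widetilde N)$. Naturality gives the required homotopy. Finally, the composite of $\widetilde N$ with the projection of $FB$ onto weights at most $1$ is an equivalence of filtered modules. Applying $\mathrm{ev}_c$ shows that $N_c$ is basic. ∎

### 3.2. A cofibre sequence

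Let $A$ be as in Theorem A(2), with residue field $\kappa$. Choose a regular system of parameters $z=(z_1,\dots,z_d)$. By Cohen's theorem $A=P/(f)$, where $P=W(\kappa)[[z]]$ and $f\neq0$. Let $v:A\to A^d$ have components $v_i=\partial f/\partial z_i$. Its cofibre is $\widehat{\mathbb L}$.

**Proposition 3.4.** There is a basic additive map $N$ such that $\mathrm{THH}^{[3]}(A)^\wedge$ is the cofibre of
$$\Lambda\xrightarrow{N}B\xrightarrow{S_0(v)}B^{\otimes d}.$$

*Proof.* For a map of $E_\infty$-rings $Q\to A$, put $U(Q)=A\otimes_QA$. This is an augmented $A$-algebra, and $\mathrm{Bar}^nU(Q)=\mathrm{THH}^{[n]}(A/Q)$. Write $\mathbb S[z]=\Sigma^\infty_+\mathbb N^d$. There is a map of cofibre sequences of augmented $A$-algebras
$$\begin{array}{ccccc}A[z]&\to&U(\mathbb S)&\to&U(\mathbb S[z])\\ \| &&\downarrow&&\downarrow\\ A[z]&\to&U(\mathbb Z)&\to&U(\mathbb Z[z]).\end{array}$$
Since $A[z]\cong S_0(A^d)$, we have $\mathrm{Bar}^3A[z]=B^{\otimes d}$. Naturality of the Puppe sequence shows that $\mathrm{THH}^{[3]}(A)$ is the cofibre of
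$$\mathrm{Bar}^2U(\mathbb S[z])\xrightarrow{\ N\ }\mathrm{Bar}^2U(\mathbb Z[z])\xrightarrow{\ \partial\ }B^{\otimes d}.\tag{1}$$
We identify the completion of (1). Equivalences of complete modules can be tested modulo $z$.

*The middle term.* Modulo $z$, the map $\mathrm{Bar}^2U(\mathbb Z[z])\to\mathrm{Bar}^2U(P)$ becomes
$$\mathrm{THH}^{[2]}(\kappa/\mathbb Z)\to\mathrm{THH}^{[2]}(\kappa/W(\kappa)).$$
This is an equivalence because $\kappa$ is perfect. Also $U(P)=S_0(A[1])$, since $f$ is a nonzerodivisor. So the middle term completes to $B$, and its pinch comultiplication becomes $\Delta$.

*The map $\partial$.* The lower Puppe sequence and its completion lie in simplicial commutative $A$-algebras. There $B$ is free on a class of degree $3$, so $\partial$ is determined by its effect on $\pi_3$. On algebraic cotangent complexes, the lower sequence induces the transitivity triangle of $\mathbb Z\to\mathbb Z[z]\to A$. So the effect on $\pi_3$ is the conormal map $f\mapsto df$. Thus $\partial=S_0(v)$, after a choice of sign for the generator.

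*The first term.* Modulo $z$ it is $\mathrm{THH}^{[2]}(\kappa)$. This is $\kappa\oplus\kappa[3]$, because $\mathrm{THH}_*(\kappa)=\kappa[\mu]$ with $|\mu|=2$ [Bö, KN]. The completed augmentation ideal is therefore $A[3]$. By Lemma 3.1 the completed algebra is $\Lambda$, and its pinch comultiplication is $\Delta$.

The map $N$ is additive, because it is the completion of a suspension. It is basic, because $\mathrm{THH}_2(\kappa)\to\mathrm{THH}_2(\kappa/\mathbb Z)$ is an isomorphism. Finally, the cofibre of $\Lambda\to B^{\otimes d}$ has finitely generated homotopy groups, so it is already complete. ∎

### 3.3. Conclusion of the proof

Applying $\mathrm{Bar}^{n-3}$ reduces all three statements to $n=3$. Note that $\mathrm{THH}^{[n]}(\mathcal O)$ has finitely generated homotopy groups, since $\mathcal O$ is a connective spectrum of finite type. These groups are finite in positive degrees, since $\mathcal O\otimes\mathbb Q$ is étale over $\mathbb Q$.

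**Part (3).** Take $A=\mathbb Z_p$ and $f=z-p$, so that $v=1$. By Proposition 3.4, $\mathbb Z_p\otimes_{\mathbb Z}\mathrm{THH}^{[3]}(\mathbb Z)$ is the cofibre of a basic additive map $N_{\mathbb Z_p}$. Lemma 3.2 gives (3).

**Part (2).** Let $N$ be the map of Proposition 3.4 for $A$, and let $C$ be its cofibre. The base change of $N_{\mathbb Z_p}$ to $A$ is basic. So Lemma 3.2 gives
$$C\simeq A\otimes_{\mathbb Z}\mathrm{THH}^{[3]}(\mathbb Z).$$
Write $\Delta^{(d)}$ for the $d$-fold comultiplication. Additivity and Lemma 3.3 give
$$\begin{aligned}S_0(v)\circ N&=\Big(\bigotimes_i[v_i]_B\Big)\circ\Delta^{(d)}\circ N\\&\simeq\Big(\bigotimes_i[v_i]_BN\Big)\circ\Delta^{(d)}\\&\simeq\Big(\bigotimes_iN_{v_i}\Big)\circ\Big(\bigotimes_i[v_i]_\Lambda\Big)\circ\Delta^{(d)}=\Big(\bigotimes_iN_{v_i}\Big)\circ S_2(v).\end{aligned}$$
By Lemma 3.2, $\bigotimes_iN_{v_i}$ is equivalent, under $\Lambda^{\otimes d}$, to the inclusion $\Lambda^{\otimes d}\to\Lambda^{\otimes d}\otimes C^{\otimes d}$. Hence
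$$\mathrm{THH}^{[3]}(A)^\wedge\simeq C^{\otimes d}\otimes\operatorname{cofib}S_2(v)\simeq C^{\otimes d}\otimes S_2(\widehat{\mathbb L}[1]).$$

**Part (1).** On both sides the augmentation ideal $I$ has finite homotopy groups. Thus $I\to\prod_{\mathfrak p}I^\wedge_{\mathfrak p}$ is an equivalence of nonunital $E_\infty$-$\mathcal O$-algebras, where $\mathfrak p$ runs over the maximal ideals. It suffices to give an equivalence at each $\mathfrak p$.

Let $\mathcal O_{\mathfrak p}$ be the completed local ring. The map $\mathcal O\to\prod_{\mathfrak p\mid p}\mathcal O_{\mathfrak p}$ is an equivalence modulo $p$, and $\mathrm{THH}^{[n]}$ commutes with inverting idempotents. So $\mathrm{THH}^{[n]}(\mathcal O)^\wedge_{\mathfrak p}\simeq\mathrm{THH}^{[n]}(\mathcal O_{\mathfrak p})^\wedge$. Now apply (2) with $d=1$ and $\widehat{\mathbb L}=\Omega^1_{\mathcal O/\mathbb Z}\otimes_{\mathcal O}\mathcal O_{\mathfrak p}$. ∎

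### 3.4. The case $n=2$, and ramification

Let $A=\mathcal O_{\mathfrak p}$. The element $\delta=f'(z)\in A$ generates the different.

**Proposition 3.5.** As a ring, $\pi_*\mathrm{THH}^{[2]}(A)^\wedge\cong\Gamma_A(y)/(\delta y)$, where $|y|=2$. In degree $2w>0$ this is $A/w\delta$.

*Proof.* One step earlier, the Puppe sequence above reads
$$\mathrm{THH}(A/\mathbb S[z])^\wedge\to S_0(A[2])\to\mathrm{THH}^{[2]}(A)^\wedge.$$
The first term has homotopy ring $A[u]$, since its reduction modulo $z$ has homotopy ring $\kappa[\mu]$. The second has homotopy ring $\Gamma_A(y)$. As in Proposition 3.4, $u$ maps to a unit multiple of $\delta y$.

As a module over the first term, $A$ is the cofibre of $u$. So the third term is the cofibre of multiplication by $\delta y$ on the second. This multiplication is injective on homotopy groups. ∎

For $A=\mathbb Z_p$ this recovers [DLR2, Theorem 2.1].

**Corollary 3.6.** Suppose $\mathfrak p$ is ramified and $n\ge3$. The ramification is wild if and only if $\mathrm{THH}^{[n]}_*(\mathcal O;A/p)$ is free over $A/p$.

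*Proof.* Let $e\geq2$ be the ramification index. The valuation of $\delta$ is $e-1$ in the tame case and at least $e$ in the wild case [Se, III §6]. In the wild case $\widehat{\mathbb L}/p\simeq A/p\oplus (A/p)[1]$. Modulo $p$, the formula of Theorem A is then base changed from $\mathbb F_p$, so its homotopy groups are free. In the tame case the group in degree $n$ is $A/\mathfrak p^{e-1}$, which is not free. ∎

## 4. Proof of Theorem B

The *weight* of a word is $\operatorname{wt}\omega=p^t$, where $t$ is the number of letters $\gamma$ and $\varphi$. We use Cartan's computation [Ca, Exp. 11, Théorème 1], with weights as recorded in [To, §11]. For $m\ge1$ it gives an equivalence of weight-graded complexes
$$S_0(\mathbb Z_p[m])\simeq G_m\otimes\bigotimes_{\omega\in W_m}E(\deg\omega).$$
Here $G_m$ is the exterior algebra ($m$ odd) or divided power algebra ($m$ even) on a class of degree $m$ and weight $1$. Both generators of the factor indexed by $\omega$ have weight $\operatorname{wt}\omega$.

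The map $\omega\mapsto\omega\sigma^2$ is a bijection $W_{n-2}\to W_n\setminus W_n'$, and
$$\deg(\omega\sigma^2)=\deg\omega+2\operatorname{wt}\omega.$$
Shifting weight $w$ by $2w$ also turns $G_{n-2}$ into $G_n$. Put $Y=S_2(\mathbb Z_p[n-2])$. Then Cartan's formula and Theorem A(3) give
$$Y\otimes\bigotimes_{\omega\in W'_n}E(\deg\omega)\simeq S_0(\mathbb Z_p[n])\simeq Y\otimes\mathrm{THH}^{[n]}(\mathbb Z)^\wedge_p.$$

We may cancel $Y$. Indeed, $Y$ is the sum of $\mathbb Z_p$ and a $1$-connective complex of finite type. For connective $M$ of finite type, $\pi_i(Y\otimes M)$ is therefore the sum of $\pi_iM$ and a module determined by $\pi_{<i}M$. Finitely generated $\mathbb Z_p$-modules cancel in direct sums, so induction on $i$ recovers $\pi_*M$. A complex of $\mathbb Z_p$-modules is determined by its homology. This proves the first statement.

By §2, $\mathrm{TAQ}_i(\mathbb Z)=\pi_{n+i}\mathrm{THH}^{[n]}(\mathbb Z)$ for $n>i\geq 0$. Every word in $W'_n$ has degree greater than $n$. In positive degrees at most $2n$, the tensor product is therefore spanned by the generators $a,b$ themselves. Each pair contributes one $\mathbb Z/p$. ∎

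## 5. Proof of Theorem C

In this section $k=\mathbb F_p$ and $\mathcal L(X)=k\otimes_R(X\otimes R)$. The functor $\mathcal L$ from pointed spaces to augmented $k$-algebras preserves colimits. A filtration will bound $\pi_*\mathcal L(X)$ from above. Derivations and the Tate-valued Frobenius will give the matching lower bound.

We use two known computations.

**(I)** ([Bö]; see also [AR, §5].) For $R=\mathbb F_p$, we have $\pi_*\mathcal L(S^1)=k[\mu]$ with $|\mu|=2$. For $R=\mathbb Z$, it is $k[\mu]\otimes\bigwedge(\lambda)$ with $|\mu|=2p$ and $|\lambda|=2p-1$. The map induced by $\mathbb Z\to\mathbb F_p$ sends $\mu$ to a unit multiple of $\mu^p$.

**(II)** ([DLR1, Theorem 3.1 and the remark ending §3].) For all $n\ge1$ and all $p$,
$$\pi_*\mathcal L(S^n)\cong\begin{cases}\pi_*S_2(k[n-1])&R=\mathbb F_p,\\ \pi_*\big(S_{2p}(k[n-1])\otimes S_{2p-2}(k[n])\big)&R=\mathbb Z.\end{cases}$$
The reference states this using iterated Tor algebras. These are the homology of the iterated bar constructions $\mathrm{Bar}^jS_m(k)=S_m(k[j])$; see [Ca, BLPRZ].

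### 5.1. The filtration

Connected pointed spaces are equivalent to simplicial groups. They are therefore freely generated under sifted colimits by the finite wedges of circles $BG$, with $G$ a free group.

On these spaces set $F^w\mathcal L(BG)=\tau_{\ge w}\mathcal L(BG)$. This is a functor to filtered augmented $k$-algebras, and it preserves finite coproducts by the Künneth theorem. Extending by sifted colimits gives a colimit-preserving functor $X\mapsto F\mathcal L(X)$ on connected pointed spaces. We have $F^0\mathcal L(X)=\mathcal L(X)$, and $F^w\mathcal L(X)$ is $w$-connective.

Put $M=\widetilde C_*(X;k)[-1]$. We claim that
$$\mathrm{gr}\,\mathcal L(X)\simeq\begin{cases}S_2(M)&R=\mathbb F_p,\\ S_{2p}(M)\otimes S_{2p-2}(M[1])&R=\mathbb Z.\end{cases}\tag{2}$$
Here $\mathrm{LSym}^jM$ has filtration weight $j|\mu|$, and $\mathrm{LSym}^j(M[1])$ has filtration weight $j|\lambda|$.

Both sides preserve sifted colimits, so it suffices to compare them naturally on the spaces $BG$. There the weight $w$ part of each side is concentrated in degree $w$. Such graded modules form an ordinary symmetric monoidal category, so it suffices to compare homotopy rings. The classes $\mu$ and $\lambda$ are primitive for degree reasons. By (I), $\pi_*\mathcal L(BG)$ is thus naturally $\mathrm{Sym}\,V$, respectively $\mathrm{Sym}\,V\otimes\bigwedge V$, where $V=H_1(G;k)$. This proves (2).

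Put $\mathcal E(X)=\pi_*\mathrm{gr}\,\mathcal L(X)$. Since $M\simeq\bigoplus_n k[n-1]^{\oplus b_n}$, we get
$$\mathcal E(X)\cong\bigotimes_n\mathcal E(S^n)^{\otimes b_n}.\tag{3}$$
For $n\ge1$, the ring $H_*(K(\mathbb Z,n);k)$ is a tensor product of exterior and divided power algebras [Ca]. We may therefore write
$$\mathcal E(X)=k[\mu_i]\otimes\bigotimes_jk[y_j]/(y_j^{h_j}),\qquad h_j=\begin{cases}2&|y_j|\text{ odd},\\p&|y_j|\text{ even}.\end{cases}\tag{4}$$
All generators are homogeneous in degree and weight. The $\mu_i$ are the images of $\mu$ under loops representing a basis of $H_1(X;k)$. These loops also give lifts $\mu_i\in\pi_*\mathcal L(X)$.

Call a filtered module *degenerate* if every map $\pi_*F^w\to\pi_*\mathrm{gr}^w$ is surjective. Equivalently, every map $\pi_*F^{w+1}\to\pi_*F^w$ is injective.

**Lemma 5.1.**

1. The generators in (4) have linearly independent images in $\pi_*\cot\mathrm{gr}\,\mathcal L(X)$.
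2. The filtered module $\cot F\mathcal L(X)$ is degenerate.

Consequently, if some of the generators lift to $F\mathcal L(X)$, their lifts have linearly independent images in $\pi_*\cot\mathcal L(X)$.

*Proof.* (1) Both indecomposables and $\cot$ take tensor products to sums. After undoing the shifts, it suffices to treat $D=S_0(k[n])$. The case $n=0$ is clear.

For $n\ge1$, the connectivity estimate of §2 identifies $\pi_*I(D)\to\pi_*\cot D$ with the stabilization map on the homology of $K(\mathbb Z,n)$. This map is injective on indecomposables. The dual statement is that every primitive class in $H^*(K(\mathbb Z,n);k)$ is a stable operation applied to the fundamental class $\iota$. By Cartan and Serre, the cohomology is freely generated by admissible Steenrod operations on $\iota$. The primitives are spanned by these generators and their iterated $p$-th powers, all of which are stable operations on $\iota$.

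(2) By (II) and a dimension count, $F\mathcal L(S^n)$ is degenerate. The map $I\to\cot$ for $\mathrm{gr}\,\mathcal L(S^n)$ is an isomorphism in degrees below $2n$. So every class of degree below $2n$ in the associated graded of
$$\cot F\mathcal L(S^n)=\cot F\mathcal L(S^1)[n-1]$$
lifts. Letting $n$ grow shows that $\cot F\mathcal L(S^1)$ is degenerate.

The functor $Y\mapsto\cot F\mathcal L(\Sigma Y)$ preserves colimits of pointed spaces. Hence
$$\cot F\mathcal L(X)[1]\simeq\cot F\mathcal L(\Sigma X)\simeq\widetilde C_*(X;k)\otimes_k\cot F\mathcal L(S^1).$$
This is a sum of shifts of a degenerate module.

For the last assertion, consider a linear relation among the images of the lifts. By (2) it already holds in $\pi_*F^w\cot$, where $w$ is the least weight occurring. Its image in $\mathrm{gr}^w$ contradicts (1). ∎

### 5.2. Derivations

**Lemma 5.2.** The cotangent complex $L_{\mathcal L(X)/k}$ is a free $\mathcal L(X)$-module.

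*Proof.* Every $R$-module has the form $R\wedge Z$ for a spectrum $Z$. One takes a wedge of spheres if $R=\mathbb F_p$, and a wedge of Moore spectra if $R=\mathbb Z$. Write $L_{R/\mathbb S}\simeq R\wedge Z$. For any $E_\infty$-map $g:R\to D$, we get
$$D\otimes_{R,g}L_{R/\mathbb S}\simeq D\wedge Z,$$
naturally in $g\in\mathrm{Map}(R,D)$.

The cotangent complex of a colimit is the colimit of the base-changed cotangent complexes. For $D=X\otimes R$, we have just seen that this $X$-indexed diagram is constant. So $L_{D/\mathbb S}\simeq D\wedge Z\wedge X_+$. Taking the cofibre of the base point inclusion gives $L_{D/R}\simeq D\wedge Z\wedge X$. After base change,
$$L_{\mathcal L(X)/k}\simeq\mathcal L(X)\otimes_k(k\wedge Z\wedge X).$$
This is free because $k$ is a field. ∎

Put $H=\pi_*\mathcal L(X)$ and $\Omega=\pi_*L_{\mathcal L(X)/k}$. The universal derivation gives a derivation $d:H\to\Omega$. The module $\Omega$ is bounded below and free, and $\Omega/H_{>0}\Omega=\pi_*\cot\mathcal L(X)$.

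Call a monomial in homogeneous elements *restricted* if all exponents are less than $p$, and the exponents of odd degree elements are at most $1$.

**Lemma 5.3.** Suppose homogeneous elements $x_i\in H_{>0}$ have linearly independent images in $\pi_*\cot\mathcal L(X)$. Then the restricted monomials in the $x_i$ are linearly independent over the subring $\ker d$.

*Proof.* By the graded Nakayama lemma, the $dx_i$ extend to a basis of $\Omega$. Taking coordinates gives graded derivations $\partial_i$ of $H$ that vanish on $\ker d$ and satisfy $\partial_ix_j=\delta_{ij}$.

Suppose $\sum c_\alpha x^\alpha=0$ is a nontrivial relation with $c_\alpha\in\ker d$. Choose $\alpha$ with $c_\alpha\ne0$ and $\sum\alpha_i$ maximal. Applying $\prod\partial_i^{\alpha_i}$ gives $\pm c_\alpha\prod\alpha_i!=0$. This is a contradiction, since each $\alpha_i<p$. ∎

### 5.3. The Bökstedt classes are algebraically independent

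Derivations cannot detect relations among the $\mu_i^p$. For these we use the Tate-valued Frobenius.

**Proposition 5.4.** The classes $\mu_i\in\pi_*\mathcal L(X)$ are algebraically independent.

*Proof.* By (I) we may assume $R=k$. Given $r$ of the classes, map $X$ to $(BC_p)^r$ using dual cohomology classes. This reduces us to $X=(BC_p)^r$ with its coordinate loops.

Let $e\in H^1(BC_p;k)$ be the standard generator and $t=\beta e$. Let $D$ be an $E_\infty$-$k$-algebra with trivial $C_p$-action. Then $D^{tC_p}=D^{BC_p}[t^{-1}]$. Its homotopy classes are Laurent series $\sum (a_j+a'_je)t^j$ with coefficients in $\pi_*D$. By the *leading term* we mean the nonzero term of least cohomological degree.

The connected group $BC_p$ acts on itself by translation. It therefore acts by $D$-algebra automorphisms on $D^{BC_p}$ and on the localization $D^{tC_p}$. Let $\Phi_D:D\to D^{tC_p}$ be the Tate-valued Frobenius, a natural $E_\infty$-map [NS, §IV.1]. Translating $\Phi_D$ gives a $BC_p$-indexed family of $E_\infty$-maps, that is, a map
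$$\Psi_D:BC_p\otimes D\to D^{tC_p}.$$
It is natural in $D$ and restricts to $\Phi_D$ at the base point.

**Step 1.** *For $b\in\pi_2D$, we have $\Phi_D(b)=\pm b^pt^{p-1}$ plus terms of higher cohomological degree.*

On suspension spectra the Tate diagonal is induced by the diagonal of spaces [NS, §IV.3]. So $\Phi_D(b)$ is the image of the class in $\pi_2D^{hC_p}$ given by
$$S^2\to(S^2)^{\wedge p}\to D^{\wedge p}\to D.$$
By the Thom isomorphism, the composite of the last two maps is the Thom class times an element of $\pi_{2p}D^{hC_p}$ with constant term $b^p$. The diagonal pulls the Thom class back to the Euler class of the reduced complex regular representation. That class is $(p-1)!\,t^{p-1}=-t^{p-1}$.

**Step 2.** *The map $\Psi_k$ sends $\mu\in\pi_2(BC_p\otimes k)$ to a nonzero multiple of $t^{-1}$.*

Let $g,g':k\to D$ be unital maps of spectra, with $D$ any $k$-algebra. Their restrictions to $\mathbb S/p$ differ by a unique class $\theta(g,g')\in\pi_1D/p=\pi_1D$. This class is natural for ring maps out of $D$, and
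$$\theta(g,g'')=\theta(g,g')+\theta(g',g'').$$

An $E_\infty$-map $S^1\otimes k\to D$ is adjoint to a map $g:k\to D^{S^1}$. Let $g_0$ be the constant family with the same value at the base point. Then $\theta(g_0,g)$ lies in the reduced summand $\pi_2D$ of $\pi_1(D^{S^1})$. By naturality it lies in the image of $\pi_2(S^1\otimes k)=k\mu$. Since $\pi_2k^{tC_p}=k\,t^{-1}$, it suffices to show that this class is nonzero for the restriction of $\Psi_k$ to the generating loop.

So take $D=k^{tC_p}$, and let $u:k\to D$ be the ordinary unit. The components of $\Phi_k$ are the Steenrod operations, and its degree one component is the Bockstein up to a unit [NS, Theorem IV.1.15]. The Bockstein is nonzero on $\mathbb S/p$. Therefore
$$\theta(u,\Phi_k)=a\,et^{-1}\quad\text{with }a\in k^\times.$$
Let $\psi:D\to D^{S^1}$ be translation along the generating loop, and let $\psi_0$ be the constant family. Then $\psi u\simeq\psi_0u$. Moreover $\psi(t)=t$ and $\psi(e)=e+\epsilon$, where $\epsilon$ generates $H^1(S^1;k)$. Hence
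$$\theta(\psi_0\Phi_k,\psi\Phi_k)=\psi(a\,et^{-1})-\psi_0(a\,et^{-1})=a\,\epsilon t^{-1}\ne0.$$

**Step 3.** We induct on $r$, the case $r=0$ being empty. Put $D=(BC_p)^{r-1}\otimes k$, so that $(BC_p)^r\otimes k=BC_p\otimes D$. For $i<r$ we have $\Psi_D(\mu_i)=\Phi_D(\mu_i)$. By Step 2 and naturality along $k\to D$, the class $\Psi_D(\mu_r)$ is a unit multiple of $t^{-1}$.

Let $\mu^\alpha$ be a monomial in $\mu_1,\dots,\mu_{r-1}$, and put $|\alpha|=\sum\alpha_i$. By Step 1, the leading term of $\Psi_D(\mu^\alpha\mu_r^j)$ is a unit multiple of
$$\mu^{p\alpha}\,t^{(p-1)|\alpha|-j}.$$
By the inductive hypothesis these leading terms are linearly independent as $(\alpha,j)$ varies. So the monomials $\mu^\alpha\mu_r^j$ are linearly independent. ∎

### 5.4. Degeneration

**Proposition 5.5.** The filtered module $F\mathcal L(X)$ is degenerate.

*Proof.* Degeneracy passes to filtered colimits, so assume that $X$ is a finite complex. Then each degree $\mathcal E_m(X)$ is finite dimensional. We show by induction on $m$ that all classes of degree at most $m$ lift. This is clear for $m=0$.

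Assume it for $m$. Lift the generators in (4) of degree at most $m$, using the chosen lifts of the $\mu_i$. By Lemmas 5.1 and 5.3, the restricted monomials in these lifts are linearly independent over $\ker d$. By Proposition 5.4, $\ker d$ contains the polynomial ring $k[\mu_i^p]$. Hence the monomials $\mu^\alpha y^\beta$ of degree $m$, with $\alpha$ arbitrary and $\beta_j<h_j$, are linearly independent over $k$. This gives
$$\dim\pi_m\mathcal L(X)\ge\dim\mathcal E_m(X).$$

On the other hand, $\pi_mF^w=0$ for $w>m$. The long exact sequences of the filtration therefore give
$$\dim\pi_m\mathcal L(X)\le\dim\mathcal E_m(X)-\sum_w\operatorname{rank}\big(\pi_{m+1}\mathrm{gr}^w\to\pi_mF^{w+1}\big).$$
So all these boundary maps vanish, which says that all classes of degree $m+1$ lift. ∎

### 5.5. The ring structure

Let $X$ be any connected pointed space. By Proposition 5.5, $H=\pi_*\mathcal L(X)$ has a filtration, finite in each degree, whose associated graded ring is (4). Lift all the generators. The restricted monomials in the $\mu_i$ and $y_j$ then span $H$ over $k[\mu_i^p]$. By Lemma 5.3 they are independent over $\ker d$. Consequently
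$$\ker d=k[\mu_i^p].$$

If $p$ and $|y_j|$ are both odd, then $y_j^2=0$ automatically, and we put $y_j'=y_j$. Otherwise $h_j=p$ and $d(y_j^p)=0$. So $y_j^p=g_j(\mu)^p$ for a polynomial $g_j(\mu)$ that is zero or homogeneous of degree $|y_j|$. Put $y_j'=y_j-g_j(\mu)$, so that $(y'_j)^p=0$.

This change of generators is triangular over $k[\mu_i]$. The restricted monomials in the $y'_j$ thus still form a $k[\mu_i]$-basis of $H$. So $\mu_i\mapsto\mu_i$, $y_j\mapsto y_j'$ defines a ring isomorphism $\mathcal E(X)\cong H$. Applying this to $X$ and to the spheres, and using (3), proves the formula of Theorem C.

Finally, suppose $X$ has several components $X_i$. Then $X\otimes\mathbb F_p$ is the smash product of the $X_i\otimes\mathbb F_p$. Its homotopy ring is the tensor product of theirs with one copy of $\pi_*(\mathbb F_p\wedge\mathbb F_p)$ for each component other than the base component. It therefore depends only on the reduced mod $p$ Betti numbers of $X$, and these are determined by $\Sigma X$. An $\mathbb F_p$-module is determined by its homotopy groups, so $\mathbb F_p$ is stable. ∎
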